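\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Simplices inscribed in Lipschitz and H\"older spheres]{Families of similar simplices inscribed in Lipschitz spheres, and H\"older spheres with none}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a non-degenerate $k$-simplex $\Delta$ in $\R^k$. Cantarella, Denne and McCleary proved that, for a dense set of smooth $(k-1)$-spheres isotopic to the round one, the inscribed simplices similar to $\Delta$ form a manifold which maps with degree one to the group of poses. We study how much smoothness is needed. Every Lipschitz embedded sphere inscribes a family of such simplices of dimension at least $k(k-1)/2$, and this family has degree one over $\SO(k)$ unless it has arbitrarily small members. In contrast, for every $k\ge 88$ and every $\alpha<1$, there is a bi-H\"older embedded sphere of exponent $\alpha$, isotopic to the round one, which inscribes no simplex from a non-empty open set of shapes. Thus the classical theorem that every Jordan curve inscribes every triangle has no analogue in high dimensions.
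\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sect:intro}

An inscription problem asks whether every embedded circle or sphere contains a similar copy of a given finite configuration. Such problems are often solved for smooth embeddings first, and the difficulty is then to remove the smoothness. This paper treats the case of a non-degenerate $k$-simplex $\Delta$ and an embedding $\gamma\colon S^{k-1}\hookrightarrow\R^k$. Our starting point is the main theorem of J.~Cantarella, E.~Denne and J.~McCleary~\cite{CDM}. It concerns a dense set of $C^\infty$ embeddings isotopic to the standard one. For these, the positively oriented inscribed copies of $\Delta$ form a manifold, and the {\em pose} map, which records the rotation applied to $\Delta$, sends its fundamental class to that of $\SO(k)$.

We first replace smoothness, genericity and isotopy by a condition at a single point. Suppose that $\gamma$ is continuous and injective, and has a derivative of rank $k-1$ somewhere. Every Lipschitz embedding is of this kind. Theorem~\ref{thm:positive} says that the inscribed copies of $\Delta$ then form a set of dimension at least $k(k-1)/2$. It also says that, unless there are arbitrarily small inscribed copies, this set carries the top class of $\SO(k)$, so that all poses occur. In particular, the homological conclusion of \cite{CDM} holds for every $C^1$ embedding.

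The statement one would most like to have is that every topologically embedded sphere inscribes every simplex. This is true when $k=2$. Our main result, Theorem~\ref{thm:negative}, is that {\bf it is false for every $k\ge 88$}. For each $\alpha<1$ we construct an embedding, H\"older continuous of exponent $\alpha$ together with its inverse and isotopic to the standard one, whose image contains no similar copy of any simplex in a non-empty open set. So in these dimensions Lipschitz continuity is the exact threshold on the H\"older scale. We do not decide the question for arbitrary continuous embeddings when $3\le k\le 87$.

In 1969, M.L.~Gromov~\cite{Gromov} proved that a $C^1$ sphere in $\R^k$ inscribes a homothetic copy of each simplex, so the occurrence of all poses on $C^1$ spheres is due to him. J.-C.~Hausmann~\cite{Hausmann} later studied this problem with configuration spaces, and observed that poses can be missing for plane curves which are not $C^1$. For a continuous embedding of $S^2$ in $\R^3$, P.V.M.~Blagojevi\'c and G.M.~Ziegler~\cite{BZ} found four points with the metric symmetries of a square, though of unspecified shape.

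In the plane, no regularity is needed to obtain a similar copy. Around 1980, M.D.~Meyerson~\cite{Meyerson}, and E.H.~and P.B.~Kronheimer~\cite{KK}, showed that all triangles are inscribed in all Jordan curves. In 1992, M.J.~Nielsen~\cite{Nielsen} showed that each is inscribed infinitely often. In 2021, A.~Gupta and S.~Rubinstein-Salzedo~\cite{GRS} inscribed an arbitrary triangle in a space curve by pinning one vertex at a point of differentiability; see also Y.~Xu and Z.~Zhou~\cite{XZ}. We borrow that idea in the proof of Theorem~\ref{thm:positive}.

Our counterexample is a snowflake, in the spirit of the surfaces of C.J.~Bishop~\cite{Bishop} and of G.~David and T.~Toro~\cite{DT}. It avoids all approximate copies of a finite collinear pattern. Avoidance of this kind was studied for arithmetic progressions by J.M.~Fraser, K.~Saito and H.~Yu~\cite{FSY}. What is essential here is that the size of the pattern does not depend on $k$. To achieve this, we adapt an idea of P.~Erd\H{o}s et al.~\cite{Erdos}, who excluded monochromatic collinear patterns in all dimensions by coloring according to the value of $|x|^2$. We need a periodic substitute for $|x|^2$, and we build it from corrugations like those of N.H.~Kuiper~\cite{Kuiper}. We also use J.~Moser's flow method~\cite{Moser}.

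Section~\ref{sect:config} fixes notation. In Section~\ref{sect:inscribed} we study the simplices having two vertices on the sphere, and prove Theorem~\ref{thm:positive}. In Section~\ref{sect:method} we outline the counterexample, and construct a function which is far from quadratic on every small copy of the pattern (Proposition~\ref{prop:series}). In Section~\ref{sect:omitted} we use this function to deform the round sphere, and prove Theorem~\ref{thm:negative}. The duality theorems we need are stated in Appendix~\ref{app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configuration spaces of simplices}\label{sect:config}

Throughout, $k\ge2$ and $n=k(k-1)/2=\dim\SO(k)$. Homology has integer coefficients. An {\em embedding} is a continuous injection $\gamma\colon S^{k-1}\hookrightarrow\R^k$, and $\Sigma$ denotes its image. By the Jordan--Brouwer theorem, $\R^k\setminus\Sigma$ has two components, a bounded {\em inside} and an unbounded {\em outside}. We write $C_2(\Sigma)$ for the space of ordered pairs of distinct points of $\Sigma$.

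\begin{definition}
A {\em simplex} is an ordered tuple $\Delta=(p_0,\dots,p_k)$ of affinely independent points of $\R^k$. The space $\Sim(\Delta)$ consists of the tuples $q=(q_0,\dots,q_k)$ of the form
$$q_i=x+\lambda U(p_i-p_0),\qquad x\in\R^k,\quad \lambda>0,\quad U\in\Or(k).$$
The {\em pose} of $q$ is $ps(q)=U$, and $\Sim^+(\Delta)=ps^{-1}(\SO(k))$. We say that $q$ is {\em inscribed} in $\Sigma$ if all the $q_i$ lie on $\Sigma$, and we let $Z$ be the set of inscribed members of $\Sim^+(\Delta)$.
\end{definition}

This is the pose of \cite{CDM} up to multiplication by a fixed matrix. Statements about the other component of $\Sim(\Delta)$ follow on replacing $\Delta$ by its mirror image. Observe that $Z$ is compact exactly when it does not have arbitrarily small members.

\begin{definition}
A {\em regular point} of an embedding $\gamma$ is a point of $S^{k-1}$ at which $\gamma$ is differentiable, with derivative of rank $k-1$. By a {\em $C^1$ embedding} we mean one of class $C^1$ all of whose points are regular.
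\end{definition}

\begin{proposition}\label{prop:hyp}
Every Lipschitz embedding has a regular point. For every $C^1$ embedding, $Z$ is compact.
\end{proposition}

\begin{proof}
The projection of $\Sigma$ to a hyperplane contains the projection of the inside, so $\Sigma$ has positive $(k-1)$-dimensional measure. If $\gamma$ is Lipschitz, then Rademacher's theorem and the area formula \cite[Chapter~3]{EG} give a set of positive measure on which $\gamma$ is differentiable with non-zero Jacobian.

If $\gamma$ is a $C^1$ embedding, then any subset of $\Sigma$ of diameter $d$ lies within $o(d)$ of a hyperplane, uniformly as $d\to0$. The width of a copy of $\Delta$ is a fixed positive multiple of its diameter, so small copies are not inscribed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simplices inscribed in spheres}\label{sect:inscribed}

In this section $\gamma$ is an embedding with a regular point. Applying orientation-preserving similarities to $\Delta$ or to $\Sigma$ only multiplies poses by fixed rotations. We may therefore assume that $p_0=0$ and $p_1=e_k$. Identify $S^{k-1}$ with $\R^{k-1}\cup\{\infty\}$ so that the regular point is $0$, and identify $\R^{k-1}$ with $e_k^\perp\subset\R^k$. After a rigid motion and a linear change of parameter,
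\begin{equation}\label{eq:tangent}
\gamma(u)=u+o(|u|)\quad\text{as } u\to0 .
\end{equation}
Choose $r>0$ so that $|\gamma(u)-u|\le |u|/4$ for $|u|\le r$, and let $\DD$ be the closed disk $\{|u|\ge r\}\cup\{\infty\}$. For $u\ne0$ put $\rho(u)=\gamma(u)/|\gamma(u)|$. Then $\rho(u)\ne\pm e_k$ for $0<|u|\le r$, so $\rho|_\DD$ has a degree $d_\pm$ over the point $\pm e_k$. Let $\sigma$ be the signed distance to $\Sigma$, positive on the inside.

\begin{proposition}\label{prop:local}
The coordinates can be chosen so that \eqref{eq:tangent} holds, $d_-=0$, $|d_+|=1$, and $\sigma(x)=x_k+o(|x|)$ as $x\to0$.
\end{proposition}

\begin{proof}
On $\partial\DD$, the map $\rho$ is homotopic to $u/|u|$ in the complement of $\pm e_k$. Extend $\rho|_\DD$ over $\{|u|\le r\}$ by using this homotopy on a collar, and a homeomorphism onto the upper hemisphere on the rest. Computing the degree of the extension over each pole gives $|d_+-d_-|=1$.

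For small $t>0$, the points $\pm te_k$ are not on $\Sigma$. The winding number of $\gamma$ about $\pm te_k$ is the degree of $(\gamma\mp te_k)/|\gamma\mp te_k|$. We compute it over $\pm e_k$. The preimages of this point stay in the interior of $\DD$ as $t$ decreases to $0$, so the winding number is $d_\pm$. Since $d_+\ne d_-$, one of $\pm te_k$ is inside and the other is outside. After a half-turn in the $(e_1,e_k)$-plane and a reflection of the parameter, if necessary, $-te_k$ is outside. Then $d_-=0$ and $|d_+|=1$.

As $\gamma^{-1}$ is continuous, \eqref{eq:tangent} gives $y_k=o(|y|)$ for $y\in\Sigma$ tending to $0$. Also $x=(x',x_k)$ is within $|x_k|+o(|x|)$ of $\gamma(x')$. Hence $|\sigma(x)|=|x_k|+o(|x|)$. Finally, for each $\eta>0$ the cones $\pm x_k>\eta|x|$ miss $\Sigma$ near $0$. They contain $\pm te_k$, so $\sigma$ has the sign of $x_k$ on them near $0$.
\end{proof}

Let $E\subset\Sim^+(\Delta)$ be the set of simplices with $q_0,q_1\in\Sigma$. Then $Z$ is the zero set of the continuous map
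$$F\colon E\to\R^{k-1},\qquad F(q)=(\sigma(q_2),\dots,\sigma(q_k)).$$

\begin{proposition}\label{prop:E}
The space $E$ is an orientable topological manifold of dimension $n+k-1$, and $ps\colon E\to\SO(k)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Define $\pi\colon C_2(\Sigma)\to S^{k-1}$ by $\pi(x,y)=(y-x)/|y-x|$. A point of $E$ amounts to a pair $(q_0,q_1)\in C_2(\Sigma)$ and a pose $U$ with $Ue_k=\pi(q_0,q_1)$. So $E$ is the pullback by $\pi$ of the principal $\SO(k-1)$-bundle $\SO(k)\to S^{k-1}$, and $ps$ is the bundle map covering $\pi$. The base $C_2(\Sigma)$ is an orientable manifold and $\SO(k-1)$ is connected, which gives the first claim.

For the second, it is enough that $\pi$ be a homotopy equivalence. Since $C_2(\Sigma)\simeq S^{k-1}$, we need only find a $(k-1)$-sphere in $C_2(\Sigma)$ on which $\pi$ has degree $\pm1$. Define $\kappa\colon\partial(\DD\times[0,1])\to C_2(\Sigma)$ by
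$$\kappa(u,0)=(0,\gamma(u)),\qquad \kappa(u,1)=(\gamma(-u),0),$$
and $\kappa(u,t)=(\gamma(-tu),\gamma((1-t)u))$ for $|u|=r$. In the last formula the difference of the two points is within $r/4$ of $u$, so $\pi\circ\kappa\ne e_k$ there. On the two ends, $\pi\circ\kappa$ equals $\rho(u)$ and $-\rho(-u)$. Its degree over $e_k$ is therefore $\pm d_+\pm d_-=\pm1$.
\end{proof}

We now pin $q_0$ at the origin and let $q_1$ run over the rest of $\Sigma$. Let $P$ be $S^{k-1}$ with the regular point removed. It is homeomorphic to $\R^{k-1}$.

\begin{proposition}\label{prop:disk}
There is a proper map $\iota\colon P\to E$, with $q_0=0$ on its image, such that $F\circ\iota$ has a compact zero set and has degree $\pm1$ over $0$.
\end{proposition}

\begin{proof}
For a unit vector $z\ne-e_k$, let $R(z)$ be the rotation which takes $e_k$ to $z$ and fixes the vectors orthogonal to both. It depends continuously on $z$, and $R(z)^{-1}e_k=-z$ when $z\perp e_k$.

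Since $S^{k-1}\setminus\{-e_k\}$ is contractible, $\rho|_{\partial\DD}$ extends to a map $\rho'$ of $\DD$ into this set. Together $\rho|_\DD$ and $\rho'$ form a map of spheres of degree $\pm d_-=0$, so they are homotopic relative to $\partial\DD$. Lift the homotopy to $\SO(k)$, starting from $R\circ\rho'$ and keeping it fixed on $\partial\DD$. Extend the resulting lift of $\rho|_\DD$ by $R\circ\rho$ on $0<|u|\le r$. We obtain a continuous map $U\colon P\to\SO(k)$ with $U(u)e_k=\rho(u)$. Put
$$\iota(u)=\big(|\gamma(u)|\,U(u)p_i\big)_{0\le i\le k}.$$
This simplex has $q_0=0$ and $q_1=\gamma(u)$, so $\iota$ is a proper map into $E$.

As $u\to0$ we have $U(u)^{-1}e_k=-u/|u|+o(1)$. Proposition~\ref{prop:local} now gives
$$F(\iota(u))=-\big(\langle p_2,u\rangle,\dots,\langle p_k,u\rangle\big)+o(|u|).$$
The linear term is invertible, because $u\perp p_1$ and $p_1,\dots,p_k$ is a basis. So for small $r'$ all the zeros lie in the interior of the disk $\{|u|\ge r'\}\cup\{\infty\}$. On its boundary, $F\circ\iota$ is homotopic to a linear isomorphism through maps without zeros. Hence the degree is $\pm1$.
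\end{proof}

\begin{theorem}\label{thm:positive}
Let $\gamma\colon S^{k-1}\hookrightarrow\R^k$ be an embedding with a regular point $u_0$, and let $\Delta$ be a simplex.
\begin{enumerate}
\item Some member of $Z$ has $q_0=\gamma(u_0)$, and the covering dimension of $Z$ is at least $k(k-1)/2$.
\item If $Z$ is compact, then each open neighborhood of $Z$ in $\Sim^+(\Delta)$ carries an integral homology class which $ps$ sends to the fundamental class of $\SO(k)$. In particular $ps(Z)=\SO(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega\in H^{k-1}(E,E\setminus Z)$ be the pullback by $F$ of a generator of $H^{k-1}(\R^{k-1},\R^{k-1}\setminus\{0\})$. Proposition~\ref{prop:disk} gives a member of $Z$ with $q_0=\gamma(u_0)$. It also gives a relative cycle on which $\omega$ takes the value $\pm1$. By Theorem~\ref{thm:duality}, $\check H^n_c(Z)\cong H_{k-1}(E,E\setminus Z)\ne0$, and so $\dim Z\ge n$.

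Now let $Z$ be compact, and let $V$ be an open neighborhood of $Z$ in $E$. By excision, $\omega$ defines a class $\omega_V\in H^{k-1}_c(V)$, whose extension by zero is $\omega_E\in H^{k-1}_c(E)$. The last group is isomorphic to $H_n(E)\cong\Z$, by Poincar\'e duality and Proposition~\ref{prop:E}. By Proposition~\ref{prop:disk}, $\iota^*\omega_E$ generates $H_c^{k-1}(P)\cong\Z$. Therefore $\omega_E$ is a generator. The Poincar\'e dual of $\omega_V$ is thus a class in $H_n(V)$ which maps to a generator of $H_n(E)$, and hence to $\pm[\SO(k)]$.

If a pose $U$ were missing from $Z$, we could take $V=E\setminus ps^{-1}(U)$. This is impossible, since $H_n(\SO(k)\setminus\{U\})=0$.
\end{proof}

In the smooth transverse situation of \cite{CDM}, the dual of $\omega_V$ is the fundamental class of the manifold $Z$, so part (2) is the degree one statement of that paper. Proposition~\ref{prop:hyp} gives the following consequence.

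\begin{corollary}\label{cor:lip}
A Lipschitz embedded $(k-1)$-sphere in $\R^k$ inscribes a family of copies of each simplex of dimension at least $k(k-1)/2$. Either the family has arbitrarily small members, or the conclusion of Theorem~\ref{thm:positive}(2) holds. That conclusion holds for every $C^1$ embedding.
\end{corollary}

\begin{remark}
Compactness cannot be omitted from part (2), whatever the simplex. With $p_0=0$, choose a basis $\nu_1,\dots,\nu_k$ such that each $\langle\nu_j,\cdot\rangle$ takes both signs on $p_1,\dots,p_k$. For poses near the identity, $q_0$ is then not an extreme vertex in any of the directions $\pm\nu_j$. So none of these poses occurs on the boundary of the parallelepiped $\{x:|\langle\nu_j,x\rangle|\le1\text{ for all }j\}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Avoiding special configurations with corrugations}\label{sect:method}

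The simplices we exclude will be close to configurations on a line. General position alone cannot exclude them: segments in $\R^k$ depend on $2k$ parameters, and the vertices impose only $k+1$ conditions. We get around this count in three steps.

{\bf Step 1:} We construct a periodic map $\Phi\colon\R^k\to\R^2$ which has non-zero acceleration along every line (Proposition~\ref{prop:Phi}). Up to a small error, the image of a short segment under $\Phi$ is a non-constant polynomial arc, described by a number of parameters independent of $k$.

{\bf Step 2:} We compose rescaled copies of $\Phi$ with random functions on the plane, and sum over all scales. A parameter count now shows that the sum can be kept far from quadratic on all small copies of a fixed collinear pattern (Proposition~\ref{prop:series}).

{\bf Step 3:} In Section~\ref{sect:omitted}, we add the terms of this series to the equation of the round sphere, with weights which keep the zero set a sphere.

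\begin{proposition}\label{prop:Phi}
There is a smooth map $\Phi=(\phi_1,\phi_2)\colon\R^k\to\R^2$, $2\pi$-periodic in each coordinate, such that $|D^2\Phi(x)(v,v)|\ge|v|^2$ for all $x,v\in\R^k$.
\end{proposition}

\begin{proof}
To smooth periodic functions $\phi_1,\phi_2,a$ we associate the field of quadratic forms $Q=D^2\phi_1+aD^2\phi_2$. Fix a coordinate $x_j$ and a large integer $N$. Write $c=\cos Nx_j$, and put
$$\tilde\phi_1=\phi_1-N^{-3/2}ac+\tfrac18N^{-2}\cos2Nx_j,\qquad
\tilde\phi_2=\phi_2+N^{-3/2}c,\qquad \tilde a=a-N^{-1/2}c .$$
These functions are periodic, and as $N\to\infty$ we have, uniformly in $x$,
\begin{align*}
D^2\tilde\phi_1&=D^2\phi_1+\big(N^{1/2}ac-\tfrac12\cos 2Nx_j\big)\,dx_j^2+O(N^{-1/2}),\\
\tilde a\,D^2\tilde\phi_2&=a\,D^2\phi_2+\big(c^2-N^{1/2}ac\big)\,dx_j^2+O(N^{-1/2}).
\end{align*}
Adding, we find $\tilde Q=Q+\frac12dx_j^2+O(N^{-1/2})$. Start from $\phi_1=\phi_2=a=0$ and make this change for $j=1,\dots,k$ in turn, each time with an error of norm at most $1/(4k)$. At the end $Q(v,v)\ge|v|^2/4$. Since $a$ is bounded, a large multiple of $(\phi_1,\phi_2)$ has the required property.
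\end{proof}

A quadratic arc can double back on itself, identifying all pairs of parameters with a given sum. The next definition allows for this.

\begin{definition}
A finite set $\Lambda\subset\R$ is {\em admissible} if, for each $\tau\in\R$, it has a subset of $88$ elements in which no two distinct elements have sum $\tau$.
\end{definition}

Any set of $89$ numbers whose pairs have distinct sums is admissible. An example is $\{1,2,4,\dots,2^{88}\}$. Any set of $175$ numbers is admissible too, since the pairs with sum $\tau$ are disjoint.

Fix an admissible $\Lambda$. Only its similarity class matters, so we rescale it until distinct elements of $\Lambda$, and distinct elements of $\Lambda+\Lambda$, differ by at least $1$. Let $\mathcal P_d\subset\R^\Lambda$ consist of the restrictions of polynomials of degree at most $d$. For a function $h$ on $\R^k$ and $x,v\in\R^k$, put
$$[h]_{x,v}=\min_{p\in\mathcal P_2}\ \max_{s\in\Lambda}|h(x+sv)-p(s)| .$$
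This is a seminorm in $h$.

\begin{proposition}\label{prop:series}
There are constants $b\ge4$ and $K,c,v_0>0$, and smooth functions $g_0,g_1,\dots$ on $\R^k$, such that
\begin{equation}\label{eq:g}
|D^jg_m|\le Kb^{(j-1)m}\qquad(j=0,1,2),
\end{equation}
and such that $h=\sum_m g_m$ satisfies $[h]_{x,v}\ge c|v|$ whenever $x\in\R^k$ and $0<|v|\le v_0$.
\end{proposition}

\begin{proof}
Fix a smooth $\psi\colon\R^2\to[0,1]$, supported in $(-1,1)^2$ and equal to $1$ on $[-\frac12,\frac12]^2$. Let $\mathcal G$ be the class of functions
$$G(y)=\sum_{z\in\Z^2}\xi_z\psi(y-z),\qquad \xi_z\in[0,1].$$
They take values in $[0,4]$, and their derivatives of each order are bounded uniformly over $\mathcal G$. For a large number $B$, we set $b=B^2$ and
$$g_m(x)=B^{-2m}\,G_m\big(B^6\,\Phi(B^{2m}x)\big),\qquad G_m\in\mathcal G .$$
Then \eqref{eq:g} holds, with $K$ depending on $B$. It remains to choose $B$ and the $G_m$. In the rest of this proof, implied constants may depend on $\Phi$, $\psi$, $\Lambda$ and the order of a derivative. They never depend on $B$, $m$, $x$, $v$ or the functions $G_m$.

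Say that $(x,v)$ has {\em level} $m$ if $\ell=B^{2m}|v|$ satisfies $5B^{-3}<\ell\le5B^{-1}$. Each pair with $0<|v|\le v_0:=5/B$ has a level $m\ge0$. For a pair of level $m$, define the plane curves
$$y_i(t)=B^6\,\Phi\big(B^{2(m-i)}(x+tv)\big),\qquad 0\le i\le m,$$
where $t$ ranges over a fixed bounded interval containing $0$ and $\Lambda$. Then
\begin{gather}
y_i^{(j)}(t)=O\big(B^{6-(1+2i)j}\big)\qquad(j\ge0),\label{eq:y}\\
B^{2m}h(x+tv)=\sum_{i=0}^mB^{2i}G_{m-i}(y_i(t))+O(B^{-2}).\label{eq:h}
\end{gather}

\smallskip\noindent{\em The terms with $i\ge3$ are nearly polynomial.}
For $j\ge1$, \eqref{eq:y} implies $y_i^{(j)}=O(B^{(5-2i)j})$. By the chain rule, the eighth derivative of the $i$th term in \eqref{eq:h} is $O(B^{2i+8(5-2i)})=O(B^{40-14i})$. These bounds sum over $i\ge3$ to $O(B^{-2})$. By Taylor's theorem, the vector $(B^{2m}h(x+sv))_{s\in\Lambda}$ is therefore within $O(B^{-2})$ of $H_{x,v}+\mathcal P_7$, where
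$$H_{x,v}(s)=\sum_{i=0}^{\min(2,m)}B^{2i}G_{m-i}(y_i(s)).$$

\smallskip\noindent{\em The other terms leave few cases.}
For $i\le\min(2,m)$, keep the Taylor coefficients of $y_i$ at $0$ of those orders $j$ for which $8+2i-(1+2i)j>0$, and round them to the lattice $B^{-2-2i}\Z^2$. By \eqref{eq:y}, the rounded coefficients determine $y_i$ up to $O(B^{-2-2i})$. Moreover, each of the two coordinates of the $j$th rounded coefficient has $O(B^{8+2i-(1+2i)j})$ possible values. The exponents are as follows.
$$\begin{array}{c|l|c}
i&8+2i-(1+2i)j,\quad j=0,1,\dots&\text{sum}\\ \hline
0&8,\,7,\,6,\,5,\,4,\,3,\,2,\,1&36\\
1&10,\,7,\,4,\,1&22\\
2&12,\,7,\,2&21
\end{array}$$
So the rounded coefficients divide the pairs of level $m$ into $O(B^{2(36+22+21)})=O(B^{158})$ classes. The classes do not depend on the $G$'s, and within a class $H_{x,v}$ varies by $O(B^{-2})$. Choose a representative $(x^*,v^*)$ of each class. We have shown that there is a constant $C_0$, independent of $B$, $m$ and the $G$'s, such that
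\begin{equation}\label{eq:rep}
B^{2m}[h]_{x,v}\ge\dist_\infty(H_{x^*,v^*},\mathcal P_7)-C_0B^{-2}
\end{equation}
for all $(x,v)$ in the class of $(x^*,v^*)$.

\smallskip\noindent{\em The curve $y_0$ separates $88$ points.}
By Proposition~\ref{prop:Phi}, $y_0''(0)=B^6\ell^2\beta$ with $|\beta|\ge1$. For distinct $s,s'\in\Lambda$, Taylor's theorem gives
$$y_0(s)-y_0(s')=(s-s')\Big(y_0'(0)+\tfrac12(s+s')B^6\ell^2\beta\Big)+O(B^6\ell^3).$$
Different values of $s+s'$ change the vector in large parentheses by at least $B^6\ell^2/2$. So that vector has norm at least $B^6\ell^2/4$, except for at most one value $\tau$ of $s+s'$. Since $\Lambda$ is admissible and $\ell\le 5/B$, for large $B$ there is a subset $\Lambda'$ of $88$ elements with
\begin{equation}\label{eq:sep}
|y_0(s)-y_0(s')|\ge B^6\ell^2/5>5\qquad\text{for distinct } s,s'\in\Lambda'.
\end{equation}

\smallskip\noindent{\em The choice of $G_m$.}
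Suppose that $G_0,\dots,G_{m-1}$ have been chosen. Choose the coefficients $\xi_z$ of $G_m$ independently and uniformly in $[0,1]$. Fix a representative $(x^*,v^*)$ of level $m$, and its set $\Lambda'$. By \eqref{eq:sep}, the variables $G_m(y_0(s))$, $s\in\Lambda'$, involve disjoint sets of coefficients, so they are independent. Each involves some $\xi_z$ with weight $1$, so it has density at most $1$. Thus $H_{x^*,v^*}|_{\Lambda'}$ is a fixed vector plus a random point of $[0,4]^{88}$ with density at most $1$.

The part of this cube within $(C_0+1)B^{-2}$ of a given $8$-dimensional affine subspace has volume $O(B^{-2\cdot80})$. Hence
$$\Pr\big(\dist_\infty(H_{x^*,v^*},\mathcal P_7)\le(C_0+1)B^{-2}\big)=O(B^{-160}).$$
The probability that this happens for some representative is $O(B^{158-160})$. We fix $B$, independently of $m$, so large that this is less than $1$. We then choose $G_m$ so that it happens for no representative.

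When all the $G_m$ have been chosen, \eqref{eq:rep} gives $[h]_{x,v}\ge B^{-2m-2}\ge|v|/(5B)$ for every pair of level $m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simplices omitted by spheres}\label{sect:omitted}

We turn to Step 3. The data of Proposition~\ref{prop:series} are now fixed, and $\delta>0$ is a small parameter. Constants $C$ may depend on these data, but not on $\delta$ or $m$. Derivatives are measured in the operator norm.

We weight each $g_m$ by a smoothed version of the gradient which has accumulated before it. Let $\eta\ge0$ be a smooth function of integral $1$ supported in the unit ball, and put $\eta_m(x)=b^{mk}\eta(b^mx)$. Let $\chi(x)=\max(0,\frac12-|x|)$. Define smooth functions $f_m$ by $f_0(x)=(|x|^2-1)/2$ and
$$W_m=|\nabla f_m|+\chi,\qquad w_m=W_m*\eta_m,\qquad f_{m+1}=f_m+\delta\,w_mg_m .$$
The term $\chi$ serves only to keep $W_m$ positive near the origin.

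\begin{proposition}\label{prop:weights}
If $\delta$ is small, then for all $l,m,m'\ge0$ and $x,y\in\R^k$,
\begin{gather}
|D^2f_m|+1\le4b^mW_m,\label{eq:a}\\
|D^j(w_mg_m)|\le Cb^{(j-1)m}W_m\qquad(j=0,1,2),\label{eq:b}\\
|\log W_{m'}(y)-\log W_m(x)|\le4b^l|x-y|+C\delta\big(|m-l|+|m'-l|\big).\label{eq:c}
\end{gather}
\end{proposition}

\begin{proof}
Since $W_0=\max(|x|,\frac12)$, \eqref{eq:a} holds for $m=0$. Assume it for $m$. Then $W_m$ is positive and locally Lipschitz, and $|\nabla W_m|\le|D^2f_m|+1$ almost everywhere. So $\log W_m$ is $4b^m$-Lipschitz. It follows that $W_m(y)\le e^4W_m(x)$ when $|x-y|\le b^{-m}$, and so $|D^jw_m|\le Cb^{jm}W_m$ for $j\le2$. With \eqref{eq:g} this gives \eqref{eq:b}, with a constant which is the same at each stage.

In particular $|W_{m+1}-W_m|\le C\delta W_m$. Therefore, for small $\delta$,
$$|D^2f_{m+1}|+1\le(4+C\delta)b^mW_m\le4b^{m+1}W_{m+1}.$$
This completes the induction. To obtain \eqref{eq:c}, compare both $W_m$ and $W_{m'}$ with $W_l$, and use the Lipschitz bound for $\log W_l$.
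\end{proof}

We take $\delta$ so small that $e^{C\delta}\le2$ for the constant in \eqref{eq:c}. Then $W_m\le2^mW_0$. Since $b\ge4$, \eqref{eq:b} shows that the $f_m$ converge locally uniformly to a continuous function $f$.

\begin{proposition}\label{prop:homeo}
Let $0<\alpha<1$. If $\delta$ is small, there is a homeomorphism $T$ of $\R^k$, isotopic to the identity, such that $|T(x)-x|\le C\delta$ for all $x$, both $T$ and $T^{-1}$ are locally $\alpha$-H\"older, and $f$ vanishes on $\Sigma:=T(S^{k-1})$.
\end{proposition}

\begin{proof}
Fix a smooth function $\zeta$, supported in $\{\frac12<|x|<2\}$ and equal to $1$ on $\{\frac34\le|x|\le\frac32\}$. For $m\le t<m+1$ put
$$f_t=f_m+(t-m)\,\delta\, w_mg_m,\qquad X_t=-\delta\,\zeta\,w_mg_m\,\frac{\nabla f_t}{|\nabla f_t|^2},$$
with $X_t=0$ off the support of $\zeta$. On that support $W_m=|\nabla f_m|$, so \eqref{eq:a} and \eqref{eq:b} give $|\nabla f_t|\ge W_m/2$ and $|D^2f_t|\le Cb^mW_m$. Consequently
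$$|X_t|\le C\delta b^{-m},\qquad|DX_t|\le C\delta .$$
Let $T_t$, $t\ge0$, be the flow of $X_t$, starting from the identity. By the first bound, $T_t$ converges uniformly to a map $T$ as $t\to\infty$, and $|T-T_m|\le C\delta b^{-m}$. By the second, $T_m$ is bi-Lipschitz with constant $e^{C\delta m}$.

A trajectory starting on the unit sphere stays where $\zeta=1$. Along it, the derivative of $f_t(T_t(x))$ is $\delta w_mg_m+\langle\nabla f_t,X_t\rangle=0$. So $f_m\circ T_m=0$ on the unit sphere, and in the limit $f\circ T=0$ there.

Write $d=|x-y|$ and $d'=|T(x)-T(y)|$. Take $\delta$ so small that $e^{C\delta}\le b^{1-\alpha}$ and $2C\delta\le1$. Then for all $m\ge0$,
$$d'\le b^{(1-\alpha)m}(d+b^{-m})\quad\text{and}\quad d\le b^{(1-\alpha)m}(d'+b^{-m}).$$
If $d'=0$, then letting $m\to\infty$ gives $d=0$. So $T$ is injective. It is the identity outside a ball, so by invariance of domain it is a homeomorphism, and the $T_t$, $t\in[0,\infty]$, form an isotopy. If $0<d\le1$, choosing $m$ with $b^{-m-1}<d\le b^{-m}$ gives $d'\le2(bd)^\alpha$. The same holds with $d$ and $d'$ interchanged.
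\end{proof}

When $\delta$ is small, the weights $w_m$ are almost constant over many consecutive scales. This lets $f$ inherit the property of $h$.

\begin{proposition}\label{prop:avoid}
If $\delta$ is small enough, then for every $x\in\R^k$ and $v\ne0$ there is an $s\in\Lambda$ with $\dist(x+sv,\Sigma)>\delta^2|v|$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of values $\delta\to0$, with corresponding pairs $(x,v)$, such that $v\ne0$ and
\begin{equation}\label{eq:near}
\dist(x+sv,\Sigma)\le\delta^2|v|\qquad\text{for all } s\in\Lambda .
\end{equation}
All limits below are taken along this sequence. Since $\Sigma$ lies within $C\delta$ of the unit sphere, \eqref{eq:near} forces $v$ and $x$ to be bounded. It also forces $v\to0$, since the unit sphere does not contain three collinear points.

Define $m$ by $b^{-m-1}<|v|\le b^{-m}$, so that $m\to\infty$. Put $W=W_m(x)$ and $L=1+\max_{s\in\Lambda}|s|$, and let $\Omega$ be the closed ball of radius $L|v|$ about $x$. Taking $l=m$ in \eqref{eq:c} gives
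\begin{equation}\label{eq:dom}
W_{m+i}\le C\,2^{|i|}\,W\quad\text{on }\Omega,\qquad\text{for all } i\ge-m.
\end{equation}
Next fix $i\in\Z$ and $J\ge0$, and take $l=m-J$. For $y$ within $b^{-m-i}$ of $\Omega$ we obtain
$$|\log(W_{m+i}(y)/W)|\le4b^{-J}(L+b^{-i})+C\delta(|i|+2J).$$
As $J$ is arbitrary and $\delta\to0$, we conclude that $w_{m+i}/W\to1$ uniformly on $\Omega$, for each fixed $i$.

We first bound $[f]_{x,v}$ from below. Write
$$f=f_0+\delta W\Big(h+\sum_{i\ge-m}r_i\Big),\qquad r_i=\Big(\frac{w_{m+i}}W-1\Big)g_{m+i}.$$
For fixed $i$, the convergence just proved and \eqref{eq:g} give $[r_i]_{x,v}=o(|v|)$. For all $i$, the bounds \eqref{eq:g}, \eqref{eq:b} and \eqref{eq:dom} give $|D^jr_i|\le C\,2^{|i|}b^{(j-1)(m+i)}$ on $\Omega$. Use this with $j=0$ when $i\ge0$, and with $j=2$ and Taylor's theorem when $i<0$. In both cases
$$[r_i]_{x,v}\le C(2/b)^{|i|}|v| .$$
By dominated convergence, $\sum_i[r_i]_{x,v}=o(|v|)$. Also $[f_0]_{x,v}=0$, since $f_0$ is quadratic. Proposition~\ref{prop:series} therefore yields
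\begin{equation}\label{eq:lower}
[f]_{x,v}\ge(c-o(1))\,\delta W|v| .
\end{equation}

We now bound it from above. Fix $J\ge0$. By \eqref{eq:b} and \eqref{eq:dom}, on $\Omega$ we have
$$|\nabla f_{m+J}|\le C\,2^JW,\qquad|f-f_{m+J}|\le C(2/b)^J\delta W|v| .$$
By \eqref{eq:near}, each point $x+sv$ is within $\delta^2|v|$ of a zero of $f$, and both points lie in $\Omega$. Hence
$$[f]_{x,v}\le\max_{s\in\Lambda}|f(x+sv)|\le C\big(2^J\delta+(2/b)^J\big)\,\delta W|v| .$$
If $J$ is chosen so that $C(2/b)^J<c$, this contradicts \eqref{eq:lower} as $\delta\to0$.
\end{proof}

So far the dimension has been arbitrary. For instance, Proposition~\ref{prop:avoid} gives a $(k-1)$-sphere in every $\R^k$ which uniformly avoids arithmetic progressions of length $175$. Once a simplex has as many vertices as the pattern has points, we obtain our main theorem.

\begin{theorem}\label{thm:negative}
Let $k\ge88$ and $0<\alpha<1$. There is a homeomorphism $T$ of $\R^k$, and a non-empty open set $\mathcal U$ of non-degenerate $k$-simplices, with the following properties.
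\begin{enumerate}
\item $T$ is isotopic to the identity, and $T$ and $T^{-1}$ are locally $\alpha$-H\"older.
\item No simplex similar to a member of $\mathcal U$, of any size or any pose in $\Or(k)$, is inscribed in $T(S^{k-1})$.
\end{enumerate}
The map $T$ can be taken arbitrarily close to the identity in the uniform norm. Given an admissible set $\Lambda=\{s_0,\dots,s_N\}$ with $N\le k$, we can arrange that, for some $\epsilon>0$, the set $\mathcal U$ consists of all simplices $(p_0,\dots,p_k)$ with $|p_i-s_ie_1|<\epsilon$ for $0\le i\le N$.
\end{theorem}

\begin{proof}
An admissible set with $N\le k$ exists because $k\ge88$. Rescale it as in Section~\ref{sect:method}. Take $\delta$ small enough for Propositions~\ref{prop:homeo} and~\ref{prop:avoid}, and define $\mathcal U$ with $\epsilon=\delta^2$. This set is open. It is non-empty because affinely independent tuples are dense.

Suppose that a similarity $A$ takes the vertices of some member of $\mathcal U$ into $\Sigma=T(S^{k-1})$. Put $x=A(0)$ and $v=A(e_1)-A(0)$. Then $A$ multiplies distances by $|v|$, and $A(s_ie_1)=x+s_iv$. So $\dist(x+s_iv,\Sigma)<\delta^2|v|$ for all $i\le N$, contrary to Proposition~\ref{prop:avoid}.
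\end{proof}

Together with Corollary~\ref{cor:lip}, this identifies the critical exponent.

\begin{corollary}
Let $k\ge88$ and $0<\alpha\le1$. Every $\alpha$-H\"older embedding of $S^{k-1}$ in $\R^k$ inscribes a similar copy of every non-degenerate $k$-simplex if and only if $\alpha=1$.
\end{corollary}

The sphere $\Sigma$ of Theorem~\ref{thm:negative} has Hausdorff dimension at most $(k-1)/\alpha$, which is as close to $k-1$ as we please. It is the uniform limit of the smooth spheres $T_m(S^{k-1})$. By Theorem~\ref{thm:positive}, each of these inscribes a degree one family of copies of any $\Delta\in\mathcal U$. Since none survives in $\Sigma$, the largest copy in the family shrinks to size zero as $m\to\infty$. So the collapse which obstructs limiting arguments in inscription problems can happen to the whole family at once.

We close by returning to the theorems of Meyerson~\cite{Meyerson} and Nielsen~\cite{Nielsen}. They show that the least dimension in which some embedded sphere omits some simplex is at least $3$, and Theorem~\ref{thm:negative} shows that it is at most $88$. The number $88$ comes from the count in Proposition~\ref{prop:series}, and we have no reason to think that it is optimal.

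%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Results from topology}\label{app}

The following standard facts are used in the proof of Theorem~\ref{thm:positive}. Here $H^*_c$ and $\check H^*_c$ denote singular and \v{C}ech cohomology with compact supports.

\begin{theorem}[See {\cite[Section~3.3]{Hatcher}, \cite[Section~6.9]{Spanier}, \cite[Section~II.16]{Bredon}}]\label{thm:duality}
Let $M$ be an oriented, second countable topological manifold of dimension $d$, without boundary.
\begin{enumerate}
\item For each open $V\subset M$ there is an isomorphism $H^p_c(V)\cong H_{d-p}(V)$. Under these isomorphisms, extension by zero from $V$ to $M$ corresponds to the map on homology induced by inclusion.
\item For each closed $A\subset M$ there is an isomorphism $\check H^p_c(A)\cong H_{d-p}(M,M\setminus A)$.
\item For such an $A$, the group $\check H^p_c(A)$ vanishes when $p$ exceeds the covering dimension of $A$.
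\end{enumerate}
\end{theorem}

\end{document}
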